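\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\Fsemis}{\mathrm{F\text{-}ss}}
\newcommand{\old}{\mathrm{old}}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
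\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Local-global compatibility and hard Lefschetz]{Local-global compatibility for $l=p$ via the hard Lefschetz theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barnet-Lamb, Gee, Geraghty and Taylor on local-global compatibility, including monodromy, at places above $l$ in the Iwahori-spherical, Shin-regular case. Their calculation with Igusa varieties is replaced by one identity in intersection theory: modulo old classes, restriction followed by the Gysin map in the weight spectral sequence is a non-zero multiple of a Lefschetz operator.
\end{abstract}
\maketitle

\section*{Introduction.}

The purpose of this note is to give a simpler proof of the main theorem of Barnet-Lamb, Gee, Geraghty and Taylor \cite{blggt}. The terminology is explained in Section \ref{sec:aut}, where the result reappears as Theorem \ref{thm:main}.

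\begin{ithm}
Fix a prime $l$ and $\imath:\Qlbar\iso\C$. Let $\Pi$ be a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $GL_m(\A_F)$ of Shin-regular weight, where $m\geq2$ and $F$ is an imaginary CM field. At every place $v|l$ where $\Pi_v$ has a non-zero Iwahori-fixed vector, $\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})$ is pure and
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\Fsemis}\cong\rec(\Pi_v\otimes|\det|^{(1-m)/2}). \]
\end{ithm}

The difficulty is purity. Shin \cite{shin} finds a twist of $r_{l,\imath}(\Pi)$ in the cohomology of a unitary Shimura variety, which has semistable reduction at Iwahori level. Following Taylor and Yoshida \cite{ty}, the proof in \cite{blggt} shows that the $\Pi$-part of the cohomology of each stratum of the special fibre lies in the middle degree. To do so it relates the strata to Igusa varieties and quotes Shin's trace formula computation of their cohomology. It then needs Jacquet modules and Jacquet--Langlands transfers, in a stable and an endoscopic case, and the temperedness of $\Pi_v$. Caraiani's extension to all weights \cite{car} follows the same plan on a more complicated variety. The recent work \cite{ahtw} needs no self-duality, but gives the compatibility up to semisimplification.

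We do not compute the cohomology of any stratum. Since $\Pi_v$ is generic, the Galois representation survives when one divides by the \emph{old} classes, those coming from larger parahoric subgroups. Modulo old classes, the restriction and Gysin maps $\rho$ and $\gamma$ in the weight spectral sequence satisfy
\[ \gamma\rho=(q^s-1)(1+q^{-1}+\dots+q^{-s})\,L \]
on the $s$-fold intersections, where $q$ is the order of the residue field and $L$ is an ample class on the Shimura variety (Proposition \ref{prop:key}). Given the hard Lefschetz theorem, purity is then linear algebra. No automorphic form enters this argument, and it proves the weight-monodromy conjecture for the whole new quotient (Theorem \ref{thm:pure}).

From \cite{shin} we take only the description of the cohomology of the generic fibre and the semisimplified compatibility for primes other than $l$. Shin's proofs of these use Igusa varieties, but they are the starting point of \cite{blggt} as well. We assume neither temperedness nor any compatibility of monodromy operators, and we use no result of \cite{blggt}.

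Several ingredients are borrowed. The integral model and the reduction to purity come from \cite{ty}. The comparison of traces in Section \ref{sec:proof}, and the idea of making Shin's auxiliary characters unramified, are adapted from \cite{ty} and \cite{blggt}. Lemmas \ref{lem:model}(3) and \ref{lem:ample} are a form of Ito's Hasse invariants \cite{itohasse}. Proposition \ref{prop:wss}(2) is the crystalline analogue of a result of T.~Saito \cite{saito}, and Yoshida \cite{yos} studied Iwahori Hecke correspondences on the weight spectral sequence. Hard Lefschetz is used to prove weight-monodromy statements in \cite{msaito} and \cite{itowm}, together with the Hodge index inequalities, for which our identity is a substitute. It also appears in Boyer's work on Harris--Taylor sheaves \cite{boyer}. We have not found the identity, or this use of the new quotient, in the literature.

\subsection*{Notation and terminology.}

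Let $K/\Q_l$ be finite, with ring of integers $\cO$ and residue field $k$ of order $q$. We write $\rec$ for the local Langlands correspondence of \cite{ht}. We write $\WD$ for the Weil--Deligne representation attached to an $l'$-adic representation of $G_K$, assumed de Rham if $l'=l$. The superscript $\semis$ means that we semisimplify and forget the monodromy operator $N$. A Weil--Deligne representation is \emph{pure of weight $w$} if its Frobenius eigenvalues are Weil numbers with weights in $w+\Z$ and, for all $i>0$, $N^i$ maps the part of weight $w+i$ isomorphically to the part of weight $w-i$. Section 1 of \cite{ty} has the details.

Let $\Iw\subset GL_n(\cO)$ be the standard Iwahori subgroup. For $1\le i<n$ let $P_i$ be the parahoric subgroup generated by $\Iw$ and the transposition $(i,i+1)$.

For $Z$ smooth and projective over $k$, we let $H^*(Z)$ denote crystalline cohomology, with scalars extended along a fixed embedding $W(k)\hookrightarrow\Qlbar$. The operator $\Frob$ on it is induced by the $q$-power Frobenius. Algebraic correspondences act on $H^*(Z)$ and the Lefschetz trace formula holds \cite{gm}. Moreover $H^a(Z)$ has weight $a$, and the hard Lefschetz theorem holds \cite{km}.

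\section{Automorphic Galois representations}\label{sec:aut}

Let $F$ be an imaginary CM field, $F^+$ its maximal totally real subfield and $c$ its complex conjugation. A cuspidal automorphic representation $\Pi$ of $GL_m(\A_F)$ is \emph{RACSDC} if $\Pi^c\cong\Pi^\vee$ and $\Pi_\infty$ has the infinitesimal character of the dual of an irreducible algebraic representation. Let $(a_{\tau,1}\ge\dots\ge a_{\tau,m})_{\tau:F\hookrightarrow\C}$ be the highest weight of that representation. It is \emph{Shin-regular} if $m$ is odd, or if $a_{\tau,i}>a_{\tau,i+1}$ for some $\tau$ and some odd $i$. We write $r_{l,\imath}(\Pi)$ for the semisimple representation of $G_F$ attached to $\Pi$, normalized as in Theorem 1.2 of \cite{blght}. We use the same notation for algebraic Hecke characters, for which local-global compatibility at all places is classical.

\begin{prop}\label{prop:prelim}
Let $\pi$ be an irreducible generic representation of $GL_n(K)$.
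\begin{enumerate}
\item If $W$ is pure and $\imath W^{\semis}\cong\rec(\pi)^{\semis}$, then $\imath W^{\Fsemis}\cong\rec(\pi)$.
\item If $\pi^{\Iw}\neq0$, then $\pi^{\Iw}\neq\sum_i\pi^{P_i}$.
\item Let $R$ be an $l$-adic representation of $G_F$ which is de Rham above $l$ and has Frobenius eigenvalues of weight $w$ at almost all places. If $\WD(R|_{G_{F_v}})$ is pure of weight $w$, then so is $\WD(R^{\semis}|_{G_{F_v}})$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem 9.7 of \cite{zel}, the generic representations are those induced from essentially square integrable representations with pairwise unlinked segments. In particular a generic representation is determined by its supercuspidal support. Write $\imath W^{\Fsemis}=\rec(\pi')$. Then $\pi'$ is essentially tempered (Lemma 1.4 of \cite{ty}), hence generic, and it has the same supercuspidal support as $\pi$. This proves (1).

In (2), $\pi$ is induced from an unramified twist of the Steinberg representation of a Levi subgroup. Its invariants under $\ker(GL_n(\cO)\to GL_n(k))$ are therefore parabolically induced from the Steinberg representation of a Levi subgroup of $GL_n(k)$. So they contain the Steinberg representation of $GL_n(k)$ as a direct summand. This summand has a non-zero vector fixed by $\Iw$ and none fixed by any $P_i$.

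Part (3) is Lemma 1.7 of \cite{ty}.
\end{proof}

\begin{thm}\label{thm:main}
Let $m\ge2$, let $\Pi$ be a RACSDC representation of $GL_m(\A_F)$ of Shin-regular weight, and let $v|l$. If $\Pi_v^{\Iw}\neq0$, then $\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})$ is pure and
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\Fsemis}\cong\rec(\Pi_v\otimes|\det|^{(1-m)/2}). \]
\end{thm}

As in \cite{blggt}, purity then follows without the hypothesis on $\Pi_v$.

\begin{cor}
If $\Pi$ is RACSDC of Shin-regular weight, then $\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})$ is pure for all $v|l$.
\end{cor}

\begin{proof}
After a suitable soluble CM base change, $\Pi$ stays cuspidal and acquires Iwahori-fixed vectors above $v$. Purity can be checked over a finite extension of $F_v$, by Lemma 1.4 of \cite{ty}.
\end{proof}

\section{Shimura varieties}\label{sec:shim}

Call a rational prime \emph{split} if all the places of $F^+$ above it split in $F$. Let $\Pi$ and $v$ be as in Theorem \ref{thm:main}. We make the following assumptions, which will be arranged by base change in Section \ref{sec:proof}:
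\begin{itemize}
\item $F=EF^+$, where $E$ is imaginary quadratic and $[F^+:\Q]\ge2$;
\item $l$ splits in $E$;
\item $F/\Q$ and $\Pi$ ramify only above split primes.
\end{itemize}
Put $K=F_v$ and $u=v|_E$, and let $n\geq3$ be whichever of $m$ and $m+1$ is odd. Let $G/\Q$ be the unitary similitude group of Section 5.1 of \cite{shin}. It is quasi-split at all finite places, and has signature $(1,n-1)$ at one real place of $F^+$ and $(0,n)$ at the others. We have $G(\Q_l)=\Q_l^\times\times\prod_{x|u}GL_n(F_x)$. For sufficiently small $U\subset G(\A^\infty)$ there is a smooth projective Shimura variety $\Sh_U/F$ of dimension $n-1$, with a universal abelian scheme $\cA$.

In Section 7.1 of \cite{shin}, Shin attaches to $\Pi^\vee$ an algebraic representation $\xi$ of $G$ over $\C$ and an automorphic representation $\psi\otimes\Pi^1$ of $GL_1(\A_E)\times GL_n(\A_F)$. Here $\Pi^1=\Pi^\vee$ if $m$ is odd. If $m$ is even, $\Pi^1$ is the irreducible induction
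\[ (\Pi^\vee\otimes(\varpi\circ\mathbf N_{F/E}\circ\det))\boxplus\chi, \]
for Hecke characters $\varpi$ of $E$ and $\chi$ of $F$. The characters $\varpi,\chi,\psi$ are chosen in this order. Apart from conditions at infinity, the requirements are that
\begin{itemize}
\item all three ramify only above split primes;
\item $\varpi|_{\A^\times}$ is the quadratic character of $E/\Q$, and $\chi\chi^c=1$;
\item $\psi^c/\psi$ is the restriction to $\A_E^\times$ of the central character of $\Pi^1$.
\end{itemize}

We may take $\varpi_u$, $\chi_v$ and $\psi_u$ to be unramified. Indeed, let $\mathbf T$ be the norm one torus of $F/F^+$. We may multiply $\chi$ by $x\mapsto\theta(x/x^c)$ for any character $\theta$ of the profinite group $\mathbf T(F^+)\backslash\mathbf T(\A^\infty_{F^+})$ ramified only above split primes. The maximal compact subgroup of $\mathbf T(\A^\infty_{F^+})$ meets $\mathbf T(F^+)$ in the finite group of roots of unity of $F$. So we can prescribe $\theta$ on $\cO^\times$, at the cost of ramification at one further place above a split prime. The same argument for $E/\Q$ applies to $\varpi$. Finally we may multiply $\psi$ by $\mu\circ\mathbf N_{E/\Q}$ for any Dirichlet character $\mu$ of $l$-power conductor.

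With these choices $\Pi^1_v$ is generic and has an Iwahori-fixed vector. Put $\pi_l=\psi_u\otimes\bigotimes_{x|u}\Pi^1_x$, a representation of $G(\Q_l)$.

Fix a finite set $T$ of split primes containing $l$ and all the primes above which any of these data ramify. Fix a level $U^l\subset G(\A^{\infty,l})$ which is hyperspecial outside $T$ and sufficiently small at $T-\{l\}$. Let $l'$ be any prime, possibly $l$, and let $\imath':\overline\Q_{l'}\iso\C$. Then $\xi$ defines an $l'$-adic sheaf $\cL_\xi$. For $U_l\subset G(\Q_l)$ compact open, let $H^j_{l'}(U_l)$ be the direct summand of $H^j(\Sh_{U^lU_l,\overline F},\cL_\xi)$ on which the spherical Hecke algebra away from $T$ acts through characters with base change $(\psi\otimes\Pi^1)^T$.

\begin{thm}[Shin]\label{thm:shin}
There are an integer $a_0\ge1$ and an algebraic Hecke character $\delta$ of $F$ such that the following hold for all $(l',\imath')$.
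\begin{enumerate}
\item $H^j_{l'}(U_l)=0$ for $j\neq n-1$.
\item $H^{n-1}_{l'}(U_l)\cong(\imath')^{-1}\pi_l^{U_l}\otimes R_{l'}$, compatibly with change of $U_l$, where $R_{l'}$ is a representation of $G_F$ with
\[ R_{l'}^{\semis}\cong(r_{l',\imath'}(\Pi)\otimes r_{l',\imath'}(\delta))^{\oplus a_0}. \]
\item If $l'\ne l$, then $\imath'\WD(r_{l',\imath'}(\Pi)|_{G_K})^{\semis}\cong\rec(\Pi_v\otimes|\det|^{(1-m)/2})^{\semis}$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are Shin's construction of $r_{l',\imath'}(\Pi)$. See Theorem 6.4, Corollaries 6.5, 6.8 and 6.10, and Lemmas 7.1--7.3 of \cite{shin}, with their proofs. This is the only place where Shin-regularity is used. Part (3) is the semisimplified form of Theorem 1.2 of \cite{shin}.

\section{Integral models}\label{sec:int}

Fix principal congruence subgroups $U_x\subset GL_n(F_x)$ with $(\Pi^1_x)^{U_x}\neq0$, for $x|u$ and $x\ne v$. By \emph{level $P$}, for $P\subset GL_n(\cO)$, we mean $U_l=\Z_l^\times\times P\times\prod_{x\neq v}U_x$.

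At level $GL_n(\cO)$ the Shimura variety has a smooth projective model $X_0/\cO$, over which $\cA$ extends (Section 5.2 of \cite{shin}). The Barsotti--Tate $\cO$-module $\cG=\cA[v^\infty]$ has height $n$. Its Lie algebra, the $v$-part of $\Lie\cA$, is a line bundle on which $\cO$ acts through the structure map. Put $\omega=(\Lie\cG)^{-1}$.

Let $X$ be the finite $X_0$-scheme classifying chains of isogenies of such modules
\[ \cG=\cG_0\to\cG_1\to\dots\to\cG_n=\cG/\cG[v], \]
each of degree $q$, whose composite is the natural map. It is a model of the variety of level $\Iw$. Let $t_j$ be the derivative of the $j$-th isogeny, a section of $\Lie\cG_j\otimes(\Lie\cG_{j-1})^{-1}$, and let $Y_j$ be its zero scheme. Under the identification $\cG_n\cong\cG$ given by a uniformizer of $\cO$, the product $t_1\cdots t_n$ is that uniformizer.

By Proposition 3.4 of \cite{ty}, $X$ is regular of dimension $n$ and strictly semistable, and the $Y_j$ are smooth divisors whose sum is the special fibre. The unitary group in \cite{ty} is a different one. This is immaterial: the assertions concern only completed local rings, and by Serre--Tate theory these are in both cases the deformation rings of chains of Barsotti--Tate modules. We write $Y_S=\bigcap_{j\in S}Y_j$.

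For $1\le i<n$, let $X^{(i)}$ be the finite $X_0$-scheme classifying the same chains with $\cG_i$ omitted. It is a model of the variety of level $P_i$. Let $f_i:X\to X^{(i)}$ be the forgetful map.

\begin{lem}\label{lem:model}
\begin{enumerate}
\item $X^{(i)}$ is strictly semistable. Its special fibre is a sum of $n-1$ smooth divisors, whose pullbacks to $X$ are
\[ Y_1,\ \dots,\ Y_{i-1},\ Y_i+Y_{i+1},\ Y_{i+2},\ \dots,\ Y_n. \]
\item Let $Y'$ be the $i$-th of these divisors. Then $Y_i\to Y'$ is an isomorphism, and $Y_{i+1}\to Y'$ is finite, flat and radicial of degree $q$.
\item The restriction of $\cO_X(Y_{s+1}+\dots+Y_n)$ to $Y_{\{1,\dots,s\}}$ is $\omega^{q^s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a $k$-scheme, an isogeny $\cG'\to\cG''$ of our modules with zero derivative factors through the Frobenius $\cG'\to\cG'^{(q)}$, which has degree $q$. Indeed it factors through $\cG'^{(l)}$, and we can continue: for $1<l^a<q$ any $\cO$-linear map $\cG'^{(l^a)}\to\cG''$ has zero derivative, because $k$ acts on the two Lie algebras through different embeddings.

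Hence $\cG_s=\cG^{(q^s)}$ over $Y_{\{1,\dots,s\}}$. The line bundle in (3) is $\Lie\cG_n\otimes(\Lie\cG_s)^{-1}$, so (3) follows.

Define the divisors in (1) as the zero schemes of the derivatives of the $n-1$ isogenies, so that $Y'$ belongs to $\cG_{i-1}\to\cG_{i+1}$. Away from $Y'$ the kernel of this isogeny is \'etale. There $f_i$ is \'etale of degree $q+1$, and (1) holds. Over $Y'$ we can insert $\cG_i=\cG_{i-1}^{(q)}$, and this inverts $Y_i\to Y'$.

At a closed point of $Y'$ the local ring of $X^{(i)}$ has dimension at least $n$, because $f_i$ is finite. Its quotient by the equation of $Y'$ is a local ring of $Y_i$. That quotient is regular of dimension $n-1$, and those $t_j$ with $j\ne i,i+1$ which vanish at the point belong to a regular system of parameters. So $X^{(i)}$ is regular there, and (1) follows.

Finite maps between regular schemes of the same dimension are flat. As $f_i$ has degree $q+1$ and $f_i^*Y'=Y_i+Y_{i+1}$, the map $Y_{i+1}\to Y'$ has degree $q$. It is injective on geometric points. Indeed, if $\ker(\cG_{i-1}\to\cG_{i+1})$ is connected, then $\ker(\cG_{i-1}\to\cG_i)$ must be the kernel of Frobenius. Otherwise, on $Y_{i+1}$, it must be the reduced subgroup of $\ker(\cG_{i-1}\to\cG_{i+1})$.
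\end{proof}

\begin{lem}\label{lem:ample}
The line bundle $\omega$ is ample on the special fibre of $X_0$.
\end{lem}

\begin{proof}
The determinant $\lambda$ of the Hodge bundle of $\cA$ is ample, since $X_0$ is finite over a Siegel moduli space (see Chapter V of \cite{fc}). On the geometric generic fibre, write $H^1_{\mathrm{dR}}(\cA)=\bigoplus_\sigma H_\sigma$ according to the embeddings of $F$. Each $H_\sigma$ has a flat connection, so its rational first Chern class vanishes. By the signature condition the Hodge subbundle of $H_\sigma$ is $0$ or $H_\sigma$, except at two conjugate embeddings. At one of them it is $\omega$, and at the other the quotient by it is $\omega^{-1}$. So $\lambda\otimes\omega^{-2}$ has zero rational Chern class on the generic fibre. By smooth and proper base change it is numerically trivial on the special fibre, and ampleness is a numerical property.
\end{proof}

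\section{The weight spectral sequence}\label{sec:wss}

Let $\cX/\cO$ be projective and strictly semistable. Write its special fibre as a sum of smooth divisors $Z_j$, not necessarily connected, indexed by a finite ordered set $J$. For $\emptyset\ne S\subset J$ put $Z_S=\bigcap_{j\in S}Z_j$, and let $e_S$ be the exterior product, in increasing order, of symbols $e_j$ for $j\in S$. Set
\[ M(\cX)=\bigoplus_{s\ge1}M_s,\qquad M_s=\bigoplus_{\#S=s}H^*(Z_S)\,e_S. \]
For $S\neq\emptyset$ and $j\notin S$, let $\iota:Z_{S\cup\{j\}}\to Z_S$ be the inclusion, and define
\[ \rho_j(x\,e_S)=(\iota^*x)\,e_j\wedge e_S,\qquad \gamma_j(y\,e_j\wedge e_S)=(\iota_*y)\,e_S. \]
Let $\rho_j$ and $\gamma_j$ vanish on the remaining summands. Put $\rho=\sum\rho_j$ and $\gamma=\sum\gamma_j$, so that $\gamma M_1=0$. These two operators are adjoint under Poincar\'e duality on the $Z_S$. They satisfy the standard relations
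\begin{equation}\label{eq:rel}
\rho^2=\gamma^2=0,\qquad \rho\gamma+\gamma\rho=0\ \text{ on $M_s$ for $s\ge2$}.
\end{equation}

To any graded space $M=\bigoplus_{s\ge1}M_s$ with such operators we attach the complex
\[ C(M)=\bigoplus_{s\ge1}M_s[N]/(N^s),\qquad d=\gamma+N\rho. \]
In $C(M(\cX))$ we place the summand $H^a(Z_S)e_SN^j$, where $\#S=s$, in degree $a+s-1$. We give it the Tate twist $(j+1-s)$, so that it has weight $a+2(s-1-j)$. Then $C(M(\cX))$ is the $E_1$ page of the weight spectral sequence. (Conventions in the literature differ by signs depending only on $a$, $s$ and $j$. These affect none of our arguments.)

\begin{prop}\label{prop:wss}
\begin{enumerate}
\item The representation $H^*(\cX_{\overline K},\Qlbar)$ is semistable. Its Weil--Deligne representation is the cohomology of $C(M(\cX))$, with monodromy given by multiplication by $N$.
\item Let $f:\cX\to\cX'$ be an $\cO$-morphism of such schemes, and $\kappa:J\to J'$ a non-decreasing map with $f^*Z'_b=\sum_{\kappa(j)=b}Z_j$ for all $b\in J'$. Define
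\[ f^*:M(\cX')\to M(\cX),\qquad x\,e_{S'}\mapsto\sum_S\,(f|_{Z_S})^*x\;e_S, \]
the sum being over those $S$ which $\kappa$ maps bijectively to $S'$. Then $f^*$ and its adjoint $f_*$ commute with $\rho$ and $\gamma$. Under (1), $f^*$ induces the pullback on the cohomology of the generic fibres.
\end{enumerate}
The same holds for $l'$-adic \'etale cohomology with $l'\neq l$.
\end{prop}

\begin{proof}
Part (1) combines Tsuji's functorial comparison theorem \cite{tsuji} with Mokrane's spectral sequence (\cite{mok}, with corrections in \cite{nak}). The sequence degenerates at $E_2$ for reasons of weight, and the filtration on its abutment is canonically split by the weights of $\Frob$.

For (2), recall how the spectral sequence is built (see also Section 8 of \cite{mat}). One takes the logarithmic de Rham--Witt complex $W\widetilde\omega^\bullet$ of the special fibre, its filtration $P_\bullet$ by the number of logarithmic poles, and the form $d\log$ of the generator of the log structure of the base. Pullback by $f$ respects all three. So it induces a map of spectral sequences, which abuts to the pullback. The $E_1$ terms are identified by the residue isomorphisms
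\[ \mathrm{gr}^P_sW\widetilde\omega^\bullet\cong\bigoplus_{\#S=s}W\Omega_{Z_S}^{\bullet-s}. \]
If $z_j$ and $z'_b$ are local equations of the divisors, then $f^*d\log z'_b\equiv\sum_{\kappa(j)=b}d\log z_j$ modulo $P_0$. Taking residues gives the stated formula on $E_1$. Thus $f^*$ commutes with $d$, hence with $\rho$ and $\gamma$, and by adjunction so does $f_*$.

For $l'\neq l$, see \cite{rz} and Section 2 of \cite{saito}.
\end{proof}

\section{Computing the new quotient}\label{sec:new}

Let $\cB\to X_0$ be a fibre power of $\cA$, and write $\cB_Y$ for its pullback to an $X_0$-scheme $Y$. Maps of $X_0$-schemes keep their names when pulled back to $\cB$. This section proves the following result.

\begin{thm}\label{thm:pure}
For every $w$, the Weil--Deligne representation attached to
\[ H^w(\cB_{X,\overline K},\Qlbar)\Big/\sum_{i=1}^{n-1}f_i^*H^w(\cB_{X^{(i)},\overline K},\Qlbar) \]
is pure of weight $w$.
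\end{thm}

By Lemma \ref{lem:model}(1), Proposition \ref{prop:wss} applies to each $f_i:\cB_X\to\cB_{X^{(i)}}$. Put
\[ M=M(\cB_X),\qquad M^{(i)}=M(\cB_{X^{(i)}}),\qquad M^{\old}=\sum_if_i^*M^{(i)},\qquad Q=M/M^{\old}. \]
We abbreviate $H^*(\cB_{Y_S})$ to $H_S$, and let $L$ be cup product with $c_1(\omega)$. The operator $L$ commutes with $\rho$, $\gamma$ and the $f_i^*$. Thus $\rho$, $\gamma$ and $L$ all act on $Q=\bigoplus_sQ_s$. The proof rests on the following identity.

\begin{prop}\label{prop:key}
On $Q_s$ we have $\gamma\rho=(q^s-1)c_sL$, where $c_s=1+q^{-1}+\dots+q^{-s}$.
\end{prop}

\begin{proof}
We write $\equiv$ for congruence modulo $M^{\old}$. Suppose that a set $I$ contains $i$ but not $i+1$, where $i<n$, and let $I^+$ be obtained from it by replacing $i$ with $i+1$. Then $Y_I$ and $Y_{I^+}$ lie over the same stratum of $X^{(i)}$. By Lemma \ref{lem:model}(2), the first maps isomorphically to that stratum. We thus get a finite flat radicial map $\phi:Y_{I^+}\to Y_I$ of degree $q$, which is the identity on $Y_I\cap Y_{I^+}$. We have $\phi_*\phi^*=q$, and a power of Frobenius factors through $\phi$. So $\phi^*:H_I\to H_{I^+}$ is bijective and $\phi^*\phi_*=q$. By the definition of $f_i^*$,
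\begin{equation}\label{eq:old}
x\,e_I+(\phi^*x)\,e_{I^+}\in f_i^*M^{(i)}\qquad\text{for all }x\in H_I.
\end{equation}

Put $S=\{1,\dots,s\}$. By repeated use of \eqref{eq:old}, the space $H_Se_S$ surjects onto $Q_s$. We claim that
\begin{equation}\label{eq:claim}
\gamma z\equiv c_s\gamma_jz\qquad\text{for all $j>s$ and }z\in H_{S\cup\{j\}}e_{S\cup\{j\}}.
\end{equation}

First let $j=s+1$. Put $S_1=\{1,\dots,s+1\}$ and $z=y\,e_{S_1}$. For $i\le s$ take $I=S_1-\{i+1\}$, so that $I^+=S_1-\{i\}$. Let $x\in H_I$ and $x^+\in H_{I^+}$ be the Gysin images of $y$. As $\phi$ is the identity on $Y_{S_1}$, we have $x=\phi_*x^+$, and so $\phi^*x=qx^+$. Now
\[ \gamma_{i+1}z=(-1)^ix\,e_I,\qquad\gamma_iz=(-1)^{i-1}x^+e_{I^+}. \]
Hence \eqref{eq:old} says that $\gamma_iz\equiv q^{-1}\gamma_{i+1}z$. Summing the $\gamma_iz$ gives $\gamma z\equiv c_s\gamma_{s+1}z$.

Next assume \eqref{eq:claim} for some $j$ with $s<j<n$, and let $z^+\in H_{S\cup\{j+1\}}e_{S\cup\{j+1\}}$. By \eqref{eq:old} there is $z\in H_{S\cup\{j\}}e_{S\cup\{j\}}$ with $z+z^+\in f_j^*M^{(j)}$. Then $\gamma z+\gamma z^+$ lies in $f_j^*M^{(j)}$. So does its $e_S$-component $\gamma_jz+\gamma_{j+1}z^+$, because $S$ contains neither $j$ nor $j+1$ and is therefore the only set lying over its image. Hence
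\[ \gamma z^+\equiv-\gamma z\equiv-c_s\gamma_jz\equiv c_s\gamma_{j+1}z^+. \]
This proves \eqref{eq:claim}.

Finally, for $j>s$ the operator $\gamma_j\rho_j$ on $H_Se_S$ is cup product with $c_1(\cO_X(Y_j))$. So for $z\in H_Se_S$, the claim and Lemma \ref{lem:model}(3) give
\[ \gamma\rho z=\sum_{j>s}\gamma\rho_jz\equiv c_s\sum_{j>s}\gamma_j\rho_jz=c_s(q^s-1)Lz.\qedhere \]
\end{proof}

We need two lemmas of a general nature. The first says that dividing by old classes commutes with taking cohomology.

\begin{lem}\label{lem:split}
$H(C(Q))=H(C(M))\big/\sum_if_i^*H(C(M^{(i)}))$.
\end{lem}

\begin{proof}
The operator $D=\sum_if_i^*f_{i*}$ commutes with $\rho$ and $\gamma$, and maps $M$ into $M^{\old}$. It is enough to show that $D$ is bijective on $M^{\old}$. For then $C(M)=C(M^{\old})\oplus C(\ker D)$, and
\[ H(C(M^{\old}))=DH(C(M))\subset\sum_if_i^*H(C(M^{(i)}))\subset H(C(M^{\old})). \]

Fix $s$, and let $Z$ be the disjoint union of the $s$-fold intersections for $\cB_X$ and for all the $\cB_{X^{(i)}}$. It is smooth and projective, of some pure dimension $h$, and finite over $\cB$. Let $\cR$ be the finite dimensional $\Q$-vector space of $h$-dimensional cycles on $Z\times_\cB Z$. These cycles are finite over $Z$ under both projections, so the intersections which define their composites are proper. Hence $\cR$ is an algebra with unit which acts on $H^*(Z)$, and transposition $\Gamma\mapsto\Gamma^t$ is an anti-involution.

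Let $\langle\Gamma,\Gamma'\rangle$ be the sum of the coefficients in $\Gamma^t\circ\Gamma'$ of the components of the diagonal. For prime cycles $\Gamma$ and $\Gamma'$, the cycle $\Gamma^t\circ\Gamma'$ is effective and its support is the set-theoretic composite. That set contains a component of the diagonal exactly when $\Gamma=\Gamma'$. So $\langle\ ,\ \rangle$ is symmetric and positive definite, and left multiplication by $\Gamma^t$ is adjoint to left multiplication by $\Gamma$. Therefore
\[ \Gamma\cR=\Gamma\Gamma^t\cR=(\Gamma\Gamma^t)^2\cR\qquad\text{for all }\Gamma\in\cR. \]

Take for $\Gamma$ the sum of graphs which induces $\sum_if_i^*:\bigoplus_iM_s^{(i)}\to M_s$. Its image on $H^*(Z)$ is $M_s^{\old}$, and $\Gamma\Gamma^t$ induces $D$. Since $\Gamma\in(\Gamma\Gamma^t)^2\cR$, we get $M_s^{\old}\subset D^2M_s\subset DM_s^{\old}$, as required.
\end{proof}

The second lemma is the hard Lefschetz theorem with coefficients. Let $Y$ be a smooth projective $k$-scheme of pure dimension $h$ which is finite over $X_0$, and let $g$ be the relative dimension of $\cB$. By \cite{dm} we have $H^*(\cB_Y)=\bigoplus_{b=0}^{2g}V_b$, where pullback by multiplication by $2$ acts on $V_b$ as $2^b$. Put
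\[ H^{[i]}(\cB_Y)=\bigoplus_b\,\bigl(V_b\cap H^{h+i+b}(\cB_Y)\bigr). \]
Thus $i$ is the degree along $Y$, measured from the middle.

\begin{lem}\label{lem:hl}
For $i\ge0$, the map $L^i:H^{[-i]}(\cB_Y)\to H^{[i]}(\cB_Y)$ is bijective.
\end{lem}

\begin{proof}
Let $\eta$ be the class of a symmetric, relatively ample line bundle on $\cB_Y$ which is trivial along the zero section. Then $\eta V_b\subset V_{b+2}$ and $LV_b\subset V_b$. By K\"unnemann's theorem \cite{kun}, $\eta^{g-b}:V_b\to V_{2g-b}$ is bijective for $b\le g$. Decompose the $\eta$-primitive parts into homogeneous Jordan blocks for $L$. This writes $H^*(\cB_Y)$ as a direct sum of modules
\[ x\cdot\Qlbar[L,\eta]/(L^{e+1},\eta^{g-b+1}),\qquad x\in V_b\cap H^{h+j+b}(\cB_Y). \]
The Betti numbers of such a summand are symmetric about the degree $h+g+j+e$. By Lemma \ref{lem:ample}, $\eta+tL$ is ample for large $t$, and it preserves each summand. By hard Lefschetz, the Betti numbers are also symmetric about $h+g$. So $j=-e$ for every summand, which is the assertion.
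\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
The grading by $[i]$ is preserved by the maps $f_j^*$, so it passes to a grading $Q=\bigoplus Q^i_s$. Both $\rho$ and $\gamma$ raise $i$ by $1$. Lemma \ref{lem:hl} holds for $M$ and for each $M^{(j)}$, and hence for the cokernel $Q$.

On each $Q_s$, Proposition \ref{prop:key} says that $L$ is a non-zero multiple of $\gamma\rho$. As $\rho^2=0$ we get $\rho L=L\rho=0$, and so $L^2=0$. By Lemma \ref{lem:hl} it follows that $Q^i=0$ for $|i|\geq2$, and that $\gamma\rho:Q_s^{-1}\to Q_s^1$ is bijective.

Set $Q_0=0$. By \eqref{eq:rel}, for $s\geq1$ the composite
\[ Q^{-1}_{s-1}\oplus Q^{-1}_{s+1}\xrightarrow{\ \rho+\gamma\ }Q^0_s\xrightarrow{\ (\gamma,\rho)\ }Q^1_{s-1}\oplus Q^1_{s+1} \]
is $\gamma\rho\oplus(-\gamma\rho)$, which is bijective. Thus
\[ Q_s^0=W_s\oplus\rho Q^{-1}_{s-1}\oplus\gamma Q^{-1}_{s+1},\qquad W_s=Q^0_s\cap\ker\rho\cap\ker\gamma. \]
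So $Q$ is the direct sum of the $W_s$ and of subspaces with basis $x,\gamma x,\rho x,\gamma\rho x$. Here $x$ runs over homogeneous bases of the $Q_s^{-1}$, and $\gamma x$ is omitted when $s=1$.

Write $\Lambda_s=\Qlbar[N]/(N^s)$. The subspace attached to $x\in Q_s^{-1}$ contributes to $C(Q)$ the complex
\[ \Lambda_s\,x\longrightarrow\Lambda_{s-1}\,\gamma x\oplus\Lambda_{s+1}\,\rho x\longrightarrow\Lambda_s\,\gamma\rho x. \]
The first map is injective, because $N:\Lambda_s\to\Lambda_{s+1}$ is. The second is surjective, because the projection $\Lambda_{s+1}\to\Lambda_s$ is. The dimensions are $s$, $2s$ and $s$, so the complex is acyclic. Therefore
\[ H(C(Q))=\bigoplus_sW_s[N]/(N^s). \]

Let $y\in W_s$ have cohomological degree $a$ on the strata. Then $y,Ny,\dots,N^{s-1}y$ lie in degree $w=a+s-1$, and have weights $w+s-1,\,w+s-3,\,\dots,\,w-s+1$. Hence $H^w(C(Q))$ is pure of weight $w$. By Proposition \ref{prop:wss} and Lemma \ref{lem:split}, this is the representation in the theorem.
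\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first arrange the assumptions of Section \ref{sec:shim}. Let $\Delta$ be the product of $8l$ and the primes above which $F$ or $\Pi$ ramifies. Choose primes $p_1,p_2,p_3\equiv-1\pmod\Delta$ with
\[ p_2\equiv-1\pmod{p_1},\qquad p_3\equiv-1\pmod{p_2},\qquad p_3\equiv1\pmod{p_1}. \]
The field $E_i=\Q(\sqrt{-p_i})$ ramifies only at $p_i$, and every prime dividing $\Delta$ splits in it. Moreover $p_1$, $p_2$ and $p_3$ split in $E_2$, $E_3$ and $E_1$ respectively. So the assumptions hold over $FE_1E_2E_3$ with $E=E_1$, and $v$ splits completely in this field. The base change of $\Pi$ is cuspidal, because each of the three quadratic steps ramifies at a place where the representation does not \cite{ac}. It is again RACSDC of Shin-regular weight, so we may replace $F$ and $\Pi$ by this field and this base change.

Next we pass from $\cL_\xi$ to constant coefficients. There are integers $m_\xi\ge0$ and $t_\xi$ such that, for $\cB=\cA^{m_\xi}$, the space $H^j(\Sh_{U,\overline F},\cL_\xi)$ is a direct summand of $H^{j+m_\xi}(\cB_{\Sh_U,\overline F},\overline\Q_{l'})(t_\xi)$. The projector is a linear combination of endomorphisms of $\cB$. When its coefficients are viewed in $\C$ through $\imath'$, it is independent of $U$ and of $l'$. (See Section III.2 of \cite{ht} and Section 2 of \cite{ty}.)

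Choose an element of the spherical Hecke algebra away from $T$ which projects the Betti cohomology of $\cL_\xi$ at level $\Iw$ onto its $(\psi\otimes\Pi^1)^T$-part. Let $\varepsilon$ be the product of these two projectors. It commutes with the $f_i^*$, and for every $(l',\imath')$ it cuts out $H^*_{l'}(U_l)$ at the levels $\Iw$ and $P_i$. From now on $U_l$ is the level $\Iw$.

\subsection*{Purity}
Apply $\varepsilon$ to the quotient in Theorem \ref{thm:pure} and twist by $t_\xi$. By Theorem \ref{thm:shin}(2), the result is
\[ \imath^{-1}\Bigl(\psi_u^{\Z_l^\times}\otimes\Bigl((\Pi^1_v)^{\Iw}\Big/\sum_i(\Pi^1_v)^{P_i}\Bigr)\otimes\bigotimes_{x|u,\ x\neq v}(\Pi^1_x)^{U_x}\Bigr)\otimes R_l|_{G_K}. \]
The multiplicity space is non-zero, by Proposition \ref{prop:prelim}(2) and our choices of $\psi$ and the $U_x$. Direct summands of pure representations are pure. Hence $\WD(R_l|_{G_K})$ is pure of weight $w=n-1+m_\xi-2t_\xi$.

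Now $R_l(-t_\xi)$ occurs in degree $n-1+m_\xi$ in the cohomology of a smooth projective variety over $F$. So $R_l$ is de Rham above $l$, and has Frobenius eigenvalues of weight $w$ at almost all places. By Proposition \ref{prop:prelim}(3), $\WD(R_l^{\semis}|_{G_K})$ is pure. Removing the twist by $\delta$, we find that $\WD(r_{l,\imath}(\Pi)|_{G_K})$ is pure.

\subsection*{The semisimplification}
For $b\geq0$ and any $(l',\imath')$, consider the number
\[ \sum_j(-1)^j\,\imath'\tr\bigl(\varepsilon\Frob^b\bigm|\WD(H^j(\cB_{X,\overline K},\overline\Q_{l'}))\bigr). \]
Endomorphisms of $\cB$ and Hecke correspondences away from $l$ extend to the integral models and respect each $Y_j$. So they act on the weight spectral sequence. (For Hecke operators, apply Proposition \ref{prop:wss}(2) to the action of $G(\A^{\infty,l})$ on the tower of levels away from $l$.) The number above is therefore a linear combination, with complex coefficients independent of $l'$, of Lefschetz numbers of algebraic correspondences on the $\cB_{Y_S}$. These are intersection numbers, so they are the same in crystalline and in $l'$-adic cohomology.

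By Theorem \ref{thm:shin}(1) and (2), the same number equals
\[ (-1)^{n-1+m_\xi}\,q^{bt_\xi}\,(\dim\pi_l^{U_l})\;\imath'\tr\bigl(\Frob^b\bigm|\WD(R_{l'}|_{G_K})\bigr). \]
Inertia acts trivially on these Weil--Deligne representations, by semistability. Hence $\imath'\WD(R_{l'}|_{G_K})^{\semis}$ is independent of $(l',\imath')$. Compare $(l,\imath)$ with a pair for which $l'\ne l$, and cancel $\delta$ and the multiplicity $a_0$. Theorem \ref{thm:shin}(3) then gives
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_K})^{\semis}\cong\rec(\Pi_v\otimes|\det|^{(1-m)/2})^{\semis}. \]
As $\Pi$ is cuspidal, $\Pi_v$ is generic. Together with the purity proved above, Proposition \ref{prop:prelim}(1) completes the proof. \qed

\end{document}
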